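\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}[defn]{Example}

\theoremstyle{plain}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{proposition}[defn]{Proposition}
\newtheorem{corollary}[defn]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\codim}{codim}

\numberwithin{equation}{section}

\begin{document}

\title[Toric ideals of codimension three]{Sturmfels' degree conjecture and the toric ideals of codimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

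\subjclass[2020]{14M25 (primary), 13P10, 52B20 (secondary)}


\begin{abstract}
Sturmfels conjectured that the ideal of a projective toric variety is generated by binomials whose degrees do not exceed the degree of the variety. We prove this in codimension three, in every dimension and with no hypothesis of normality. The bound holds for the whole Graver basis, hence for every reduced Gr\"obner basis, and in this form it is sharp.

The proof shows that each element of the Hilbert basis of a three-dimensional rational cone is a convex combination of cross products of integral forms defining the cone. We give applications to subdeterminant bounds for Hilbert bases and to invariants of tori.
\end{abstract}

\maketitle

\section{Introduction}

A finite set $A=\{a_1,\dots,a_n\}$ which affinely generates $\Z^d$ determines a $d$-dimensional toric variety $X_A\subseteq\mathbb{P}^{n-1}$, which need not be normal. Its codimension is $c=n-d-1$, its degree is the normalized volume of the polytope $\conv(A)$, and its ideal $I_A$ is generated by binomials. Sturmfels \cite{st2} conjectured that binomials of degree at most $\deg X_A$ always suffice. This would follow from the regularity conjecture of Eisenbud and Goto \cite{eg}, which predicts generators of degree at most $\deg X_A-c+1$. For arbitrary projective varieties both bounds fail, by work of McCullough and Peeva \cite{mp}, so a proof has to make use of the toric structure.

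For curves the conjecture follows from the theorem of Gruson, Lazarsfeld and Peskine \cite{glp}. In codimension two it was proved, together with the Eisenbud--Goto bound, by Peeva and Sturmfels \cite{ps}. In general, Sturmfels \cite{st2} obtained the bound $c\cdot\deg X_A$ by writing a relation among the points of $A$ in terms of circuits. The estimates for Hilbert bases due to Ewald and Wessels \cite{ew} and to Liu, Trotter and Ziegler \cite{ltz} lower the factor $c$ to $c-1$ when $c\geq 2$. In codimension three this leaves a factor of two, and to our knowledge the conjecture has remained open in this case. Our main result settles it.

\begin{theorem}[Theorem \ref{thm:main}]
Let $X_A$ be a projective toric variety of codimension three over any field. Then every binomial in the Graver basis of $I_A$ has degree at most $\deg X_A$. In particular, $I_A$ is generated in degrees at most $\deg X_A$, and so is each of its initial ideals.
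\end{theorem}

If every point of $A$ is a vertex of $\conv(A)$, we obtain the smaller bound $\deg X_A-2$ predicted by Eisenbud and Goto.

It is not possible to prove this by comparing with the degrees of circuits alone. Sturmfels' ``true circuit conjecture'' \cite{st2}, which proposed such a comparison, was disproved by Ho\c{s}ten and Thomas (see \cite{tt}), and already in codimension three a Graver binomial can have larger degree than every circuit. Instead we use the relations which Cramer's rule attaches to subsets of $d+2$ points of $A$. On the dual side these are cross products of linear forms, and the result we need is a statement about cones.

\begin{theorem}[Theorem \ref{thm:cone}]
Let $\B\subseteq\Z^3$ be a finite set spanning $\R^3$, and let $u$ be an element of the Hilbert basis of the cone $\{x\in\R^3 : b\cdot x\geq 0 \text{ for all } b\in\B\}$. Then $u$ lies in the convex hull of the vectors $b\times b'$, where $b,b'\in\B$.
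\end{theorem}

The idea of measuring a Hilbert basis against vectors scaled by subdeterminants appears in work of Henk, Kuhlmann and Weismantel \cite{hkw}. They conjecture a statement of this kind in all dimensions, in which only vectors on the extreme rays of the cone are allowed, and they prove it for simplicial cones and for bimodular cones. For the nonnegative solutions of one linear equation, such a statement is a theorem of Sissokho \cite{sis}. We allow all cross products, which is enough for degree bounds, and we place no restriction on the number of facets or on the subdeterminants.

We do not prove Sturmfels' conjecture in codimension four or more, and we do not bound the degrees of higher syzygies.

\subsection{Organization}
Section \ref{sect:general} concerns cones in lattices of small rank and contains the proof of Theorem \ref{thm:cone}. In Section \ref{sect:toric} we pass to toric ideals by Gale duality, prove Theorem \ref{thm:main}, and give examples. Section \ref{sect:apply} contains the applications to subdeterminants and to torus invariants.

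\section{General results}
\label{sect:general}

In this section no reference is made to toric varieties, and the arguments are elementary.

\subsection{Lattices, cones and notation}

Let $L$ be an oriented lattice of rank $c\geq 1$, and put $L^*=\Hom(L,\Z)$ and $L_\R=L\otimes_\Z\R$. The determinant of $c$ linear forms on $L_\R$ is computed in any positively oriented basis of $L$. The {\it cross product} of $b_1,\dots,b_{c-1}\in L^*$ is the element of $L$ characterized by
$$
\ell(b_1\times\dots\times b_{c-1})=\det(b_1,\dots,b_{c-1},\ell)
$$
for all linear forms $\ell$ on $L_\R$. When $c=1$, the empty cross product is a generator of $L$.

Fix a finite set $\B\subseteq L^*$ which spans the dual of $L_\R$. We associate to it a cone and a centrally symmetric polytope,
\begin{align*}
C(\B)&=\{x\in L_\R : b(x)\geq 0\text{ for all }b\in\B\},\\
Z(\B)&=\conv\{\pm\, b_1\times\dots\times b_{c-1} : b_1,\dots,b_{c-1}\in\B\}.
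\end{align*}

\begin{defn}
A nonzero element $u$ of $C(\B)\cap L$ is {\it irreducible} if it is not the sum of two nonzero elements of $C(\B)\cap L$. The irreducible elements form the {\it Hilbert basis} of $C(\B)$.
\end{defn}

Until the end of Section \ref{sect:order} we fix an irreducible element $u$ and a real linear form $\ell$ on $L_\R$ with $\ell(u)=1$. We want to find a cross product on which $|\ell|$ is at least $1$.

Since $u$ is irreducible, it is not a proper multiple of a lattice vector, so $\Lambda=L/\Z u$ is a lattice of rank $c-1$. For $b\in\B$, the real linear form
$$
\bar b=b-b(u)\,\ell
$$
vanishes on $u$. We regard it as a function on both $L$ and $\Lambda$.

\begin{lemma}
\label{lem:det}
If the images of $w_1,\dots,w_{c-1}\in L$ form a basis of $\Lambda$, then for all $b_1,\dots,b_{c-1}\in\B$,
$$
|\ell(b_1\times\dots\times b_{c-1})|=\left|\det\big(\bar b_i(w_j)\big)_{i,j}\right|.
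$$
\end{lemma}

\begin{proof}
By row operations, $\det(b_1,\dots,b_{c-1},\ell)=\det(\bar b_1,\dots,\bar b_{c-1},\ell)$. Compute this in the basis $w_1,\dots,w_{c-1},u$ of $L$. The last column of the resulting matrix is $(0,\dots,0,1)$.
\end{proof}

\subsection{Witnesses}

The irreducibility of $u$ will enter through the following notion.

\begin{defn}
Let $e$ be a nonzero element of $\Lambda$. A {\it witness} for $e$ is a pair $(w,b)\in L\times\B$ such that
\begin{enumerate}
\item the image of $w$ in $\Lambda$ is $e$ or $-e$,
\item $0\leq\ell(w)\leq 1$,
\item $b(w)\leq -1$.
\end{enumerate}
\end{defn}

\begin{lemma}
\label{lem:witness}
Every nonzero $e\in\Lambda$ has a witness. If $(w,b)$ is a witness, then
\begin{equation}
\label{eq:size}
-\bar b(w)=-b(w)+b(u)\ell(w)\geq 1.
\end{equation}
\end{lemma}

\begin{proof}
As $\ell(u)=1$, there is a lift $v\in L$ of $e$ with $0\leq\ell(v)<1$. Both $v$ and $u-v$ are nonzero and satisfy (1) and (2). Their sum is $u$, so one of them, say $w$, lies outside $C(\B)$. Then $b(w)$ is a negative integer for some $b\in\B$. The inequality \eqref{eq:size} holds because $b(u)\geq 0$.
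\end{proof}

We choose a witness $(w_e,b_e)$ for every nonzero $e\in\Lambda$, taking the same one for $e$ and $-e$, and we write $\varphi_e=\bar b_e$. Thus $|\varphi_e(e)|\geq 1$.

\subsection{Reduction of bases}
\label{sect:reduction}

Now let $c=3$, so that $\Lambda$ has rank two. We will derive a contradiction from the assumption
\begin{equation}
\label{eq:hyp}
|\ell(b\times b')|<1\quad\text{for all } b,b'\in\B.
\end{equation}
The first step is to find three vectors in $\Lambda$ on which the witnesses have a prescribed pattern of signs. The argument is modelled on Selling's reduction of a binary quadratic form to an obtuse superbase (see \cite{con}), with the forms $\varphi_e$ taking the place of inner products.

\begin{defn}
A linear form $\varphi$ on $\Lambda$ {\it separates} $e$ and $e'$ if $\varphi(e)\varphi(e')<0$. A basis $(e,e')$ of $\Lambda$ is {\it obtuse} if both $\varphi_e$ and $\varphi_{e'}$ separate $e$ and $e'$.
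\end{defn}

This property is unchanged if we exchange $e$ and $e'$, or change the signs of both.

\begin{lemma}
\label{lem:edge}
Assume \eqref{eq:hyp}, and let $(e,e')$ be a basis of $\Lambda$. Then
\begin{equation}
\label{eq:edge}
|\varphi_e(e')|\,|\varphi_{e'}(e)|>|\varphi_e(e)|\,|\varphi_{e'}(e')|-1,
\end{equation}
and one of the bases $(e,e')$ and $(e,-e')$ is obtuse.
\end{lemma}

\begin{proof}
Neither assertion depends on the signs of $e$ and $e'$, so we may assume that they are the images of $w_e$ and $w_{e'}$. Then $\varphi_e(e)\leq -1$ and $\varphi_{e'}(e')\leq -1$ by \eqref{eq:size}. Lemma \ref{lem:det} and \eqref{eq:hyp} give
$$
\varphi_e(e')\varphi_{e'}(e)>\varphi_e(e)\varphi_{e'}(e')-1\geq 0.
$$
This proves \eqref{eq:edge}, and shows that $\varphi_e(e')$ and $\varphi_{e'}(e)$ are nonzero and have the same sign. If they are positive, then $(e,e')$ is obtuse. If they are negative, then $(e,-e')$ is obtuse.
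\end{proof}

\begin{proposition}
\label{prop:superbase}
Assume \eqref{eq:hyp}. Then there are $e_1,e_2,e_3\in\Lambda$ with $e_1+e_2+e_3=0$, any two of which form an obtuse basis.
\end{proposition}

\begin{proof}
For a basis $(e,e')$ of $\Lambda$, let $\B(e,e')$ be the set of $b\in\B$ such that $\bar b$ separates $e$ and $e'$, and put
$$
\Phi(e,e')=\sum_{b\in\B(e,e')}\big(|\bar b(e)|+|\bar b(e')|\big)\geq 0.
$$
If $\bar b$ separates $e$ and $e+e'$, then it also separates $e$ and $e'$, and
$$
|\bar b(e+e')|=|\bar b(e')|-|\bar b(e)|.
$$
If $(e,e+e')$ is obtuse, then $\B(e,e+e')$ contains $b_e$, and $|\bar b_e(e)|\geq 1$. In this case it follows that
$$
\Phi(e,e+e')\leq\Phi(e,e')-1.
$$
The same holds with the roles of $e$ and $e'$ exchanged.

By Lemma \ref{lem:edge} there is an obtuse basis $(e,e')$. Whenever one of $(e,e+e')$ and $(e',e+e')$ is obtuse, replace $(e,e')$ by it. Each replacement lowers $\Phi$ by at least $1$, so we reach an obtuse basis $(e,e')$ for which neither $(e,e+e')$ nor $(e',e+e')$ is obtuse. By Lemma \ref{lem:edge}, both $(e,-e-e')$ and $(e',-e-e')$ are then obtuse, and we take $e_1=e$, $e_2=e'$ and $e_3=-e-e'$.
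\end{proof}

\subsection{Comparing the three witnesses}
\label{sect:order}

Up to this point we have used only that $|\varphi_e(e)|\geq 1$. We now use that the forms in $\B$ are integral. The point is to look at the witness on which $\ell$ is largest, since its form takes nearly integral values on the other two.

\begin{proposition}
\label{prop:rank3}
If $c=3$, then there are $b,b'\in\B$ with $|\ell(b\times b')|\geq 1$.
\end{proposition}

\begin{proof}
Suppose that \eqref{eq:hyp} holds, and take $e_1,e_2,e_3$ as in Proposition \ref{prop:superbase}. Let $(w_i,b_i)$ be the chosen witness for $e_i$, and put
$$
\varphi_i=\bar b_i,\qquad t_i=\ell(w_i),\qquad h_i=b_i(u).
$$
The $h_i$ are nonnegative integers, and
\begin{equation}
\label{eq:values}
\varphi_i(w_j)=b_i(w_j)-h_it_j.
\end{equation}
We number the vectors so that $0\leq t_1\leq t_2\leq t_3\leq 1$. Write $N_i=-\varphi_i(w_i)\geq 1$, and write $X_{ij}=|\varphi_i(w_j)|$ for $i\neq j$.

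Let $\{i,j,k\}=\{1,2,3\}$. The numbers $\varphi_i(e_j)$ and $\varphi_i(e_k)$ are nonzero, and both have sign opposite to that of $\varphi_i(e_i)$. As $e_1+e_2+e_3=0$, we get
\begin{equation}
\label{eq:sum}
X_{ij}>0,\qquad X_{ij}+X_{ik}=N_i.
\end{equation}
In particular $X_{j3}<N_j$ for $j=1,2$. Together with \eqref{eq:edge} this gives
$$
X_{3j}N_j>X_{3j}X_{j3}>N_3N_j-1\geq (N_3-1)N_j.
$$
So $X_{31}$ and $X_{32}$ are both greater than $N_3-1$. Their sum is $N_3$, hence
\begin{equation}
\label{eq:window}
N_3-1<X_{3j}<1\quad\text{for } j=1,2.
\end{equation}

These inequalities determine $b_3$. They show that $N_3<2$, so by \eqref{eq:size} we have $b_3(w_3)=-1$ and $N_3-1=h_3t_3$. By our choice of numbering,
$$
0\leq h_3t_j\leq N_3-1<1\quad\text{for } j=1,2.
$$
Since $X_{3j}<1$, it follows from \eqref{eq:values} that the integer $b_3(w_j)$ is $0$ or $1$. If it were $0$, we would have $X_{3j}=h_3t_j\leq N_3-1$, contrary to \eqref{eq:window}. Therefore
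$$
b_3(w_1)=b_3(w_2)=1,\qquad b_3(w_3)=-1,
$$
and $\varphi_3(w_1)$ and $\varphi_3(w_2)$ are positive.

Let the image of $w_i$ in $\Lambda$ be $\sigma_ie_i$, where $\sigma_i=\pm 1$. For $j=1,2$, the form $\varphi_3$ separates $e_j$ and $e_3$, and we have just seen that it separates $\sigma_je_j$ and $\sigma_3e_3$. Thus $\sigma_1=\sigma_2=\sigma_3$, and $w_1+w_2+w_3=mu$ for some integer $m$. Applying $b_3$ gives $1=mh_3$, so $m=h_3=1$. Applying $\ell$ then gives
$$
t_1+t_2+t_3=1.
$$

Finally we turn to $b_2$. Put $p=b_2(w_1)$ and $q=-b_2(w_2)$, so that $q\geq 1$. The form $\varphi_2$ separates $e_1$ and $e_2$, and $\sigma_1=\sigma_2$, so $\varphi_2(w_1)>0$. By \eqref{eq:values} the integer $p$ is positive. The images of $w_1$ and $w_2$ form a basis of $\Lambda$, and
\begin{align*}
\det\begin{pmatrix}\varphi_2(w_1)&\varphi_2(w_2)\\ \varphi_3(w_1)&\varphi_3(w_2)\end{pmatrix}
&=\det\begin{pmatrix}p-h_2t_1&-q-h_2t_2\\ 1-t_1&1-t_2\end{pmatrix}\\
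&=p(1-t_2)+q(1-t_1)+h_2(t_2-t_1)\\
&\geq 2-t_1-t_2\geq 1.
\end{align*}
By Lemma \ref{lem:det}, $|\ell(b_2\times b_3)|\geq 1$. This contradicts \eqref{eq:hyp}.
\end{proof}

We can now state the main result of this section.

\begin{theorem}
\label{thm:cone}
Let $L$ be a lattice of rank $c\leq 3$, and let $\B\subseteq L^*$ be a finite set spanning the dual of $L_\R$. Then the Hilbert basis of $C(\B)$ is contained in $Z(\B)$.
\end{theorem}

\begin{proof}
Let $u$ be irreducible. If $c=1$, then $u$ generates $L$ and the claim is clear. Let $c\geq 2$, and suppose that $u\notin Z(\B)$. Since $Z(\B)$ is a centrally symmetric polytope, there is a real linear form $\ell$ with $\ell(u)=1$ and $|\ell|<1$ on $Z(\B)$. If $c=3$, this contradicts Proposition \ref{prop:rank3}. If $c=2$, let $(w,b)$ be a witness for a generator of $\Lambda$. By Lemmas \ref{lem:det} and \ref{lem:witness}, we have $|\det(b,\ell)|=|\bar b(w)|\geq 1$, which is again a contradiction.
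\end{proof}

\section{Degrees of binomials in toric ideals}
\label{sect:toric}

We now translate Theorem \ref{thm:cone} into a statement about the kernel of an integer matrix. Background on toric ideals may be found in \cite{st1}.

\subsection{Primitive vectors and Cramer vectors}

Let $M$ be an integer $m\times n$ matrix of rank $m<n$, and let $L\subseteq\Z^n$ be its kernel, a lattice of rank $c=n-m$. We write $u=u^+-u^-$ for the decomposition of $u\in\Z^n$ into its positive and negative parts. A nonzero $u\in L$ is {\it primitive} if the only $w\in L$ with $w^+\leq u^+$ and $w^-\leq u^-$ are $0$ and $u$. For $u\in L$ we put
$$
L_u=\{w\in L : \supp(w)\subseteq\supp(u)\}.
$$

For $K\subseteq\{1,\dots,n\}$, let $M_K$ be the submatrix of $M$ whose columns are indexed by $K$.

\begin{defn}
Let $K=\{i_0<\dots<i_m\}$. The {\it Cramer vector} $z_K\in L$ has coordinate $(-1)^j\det M_{K\setminus\{i_j\}}$ in position $i_j$, and has coordinate $0$ in every position outside $K$.
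\end{defn}

We do not divide $z_K$ by the greatest common divisor of its coordinates.

Let $\pi_1,\dots,\pi_n\in L^*$ be the coordinate functions. We will use the standard identity between complementary minors (Gale duality): if $g\geq 1$ is the greatest common divisor of the maximal minors of $M$, and $S\subseteq\{1,\dots,n\}$ has $c$ elements and complement $S'$, then
\begin{equation}
\label{eq:gale}
|\det M_{S'}|=g\,\big|\det\big((\pi_i)_{i\in S}\big)\big|.
\end{equation}

\begin{proposition}
\label{prop:cramer}
If $u\in L$ is primitive and $\rank L_u\leq 3$, then $u$ is a convex combination of the vectors $\pm z_K$.
\end{proposition}

\begin{proof}
Let $\B$ consist of the restrictions to $L_u$ of the forms $\operatorname{sign}(u_i)\pi_i$, for $i\in\supp(u)$. These span the dual of $L_u\otimes\R$, and $u\in C(\B)$. If $u=w+w'$ with $w,w'\in C(\B)\cap L_u$, then $w^+\leq u^+$ and $w^-\leq u^-$. So $u$ is irreducible, and $u\in Z(\B)$ by Theorem \ref{thm:cone}.

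Let $r=\rank L_u$. Take $J_1\subseteq\supp(u)$ with $r-1$ elements, and let $y$ be the cross product, formed in $L_u$, of the $\pi_j$ with $j\in J_1$. It is enough to show that if $y\neq 0$, then some $z_K$ is a nonzero integer multiple of $y$.

The lattice $L_u$ is cut out of $L$ by the $\pi_j$ with $j\notin\supp(u)$. Choose $c-r$ linearly independent forms among these, and let $J_0$ be the set of their indices. The complement $K$ of $J_0\cup J_1$ has $m+1$ elements. As $L_u$ is saturated in $L$, a basis of $L_u$ extends to a basis of $L$. In such a basis, the matrix of the forms indexed by $J_0\cup J_1\cup\{i\}$ is block triangular for each $i\in K$, because those indexed by $J_0$ vanish on $L_u$. Its determinant is therefore $\pm ky_i$, where $k\geq 1$ is the absolute value of the determinant of $(\pi_j)_{j\in J_0}$ on $L/L_u$. By \eqref{eq:gale},
$$
|\det M_{K\setminus\{i\}}|=gk\,|y_i|\quad\text{for all } i\in K.
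$$
The vector $y$ is nonzero and supported on $K$, so $M_K$ has rank $m$. The kernel of $M_K$ is then a line, which contains both $y$ and $z_K$. Hence $z_K=\pm gk\,y$.
\end{proof}

\subsection{The degree bound}

Let $A=\{a_1,\dots,a_n\}$ affinely generate $\Z^d$, and let $M$ be the $(d+1)\times n$ matrix with columns $(1,a_i)$. The ideal $I_A$ is generated by the binomials $x^{u^+}-x^{u^-}$ with $u\in L$. Those for which $u$ is primitive form the {\it Graver basis}, which contains every reduced Gr\"obner basis of $I_A$ (\cite{st1}, Lemma 4.6). The coordinates of $u\in L$ sum to zero, so the corresponding binomial has degree
$$
\deg u=\frac{1}{2}\sum_{i=1}^n|u_i|.
$$
The right-hand side is a norm on $L_\R$. We let $\Vol$ denote $d!$ times the Euclidean volume, so that $\deg X_A=\Vol(\conv(A))$ (\cite{st1}, Theorem 4.16).

\begin{lemma}
\label{lem:volume}
Let $\nu$ be the number of vertices of $\conv(A)$. Every Cramer vector satisfies
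$$
\deg z_K\leq\deg X_A-\max\{0,\nu-d-2\}.
$$
\end{lemma}

\begin{proof}
Some Cramer vector is nonzero, so it is enough to treat the case $z_K\neq 0$. The $d+2$ points $a_i$ with $i\in K$ then span a $d$-dimensional polytope $P_K$, and $z_K$ is their only affine relation up to scaling. The simplices on the sets $K\setminus\{i\}$ with $(z_K)_i>0$ triangulate $P_K$ (see \cite{gkz}, Chapter 7, Section 1), and the simplex on $K\setminus\{i\}$ has volume $(z_K)_i$. Thus $\deg z_K=\Vol(P_K)$.

At least $\nu-d-2$ vertices of $\conv(A)$ are not indexed by $K$. Adjoin the missing vertices to $P_K$ one at a time. Each step strictly enlarges a $d$-dimensional lattice polytope, so it increases $\Vol$ by at least $1$, and the last polytope is $\conv(A)$.
\end{proof}

\begin{theorem}
\label{thm:main}
Let $X_A$ be a $d$-dimensional projective toric variety of codimension at most three over any field, and let $\nu$ be the number of vertices of $\conv(A)$. Then every binomial in the Graver basis of $I_A$ has degree at most
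$$
\deg X_A-\max\{0,\nu-d-2\}.
$$
The same bound holds for every reduced Gr\"obner basis and for every minimal homogeneous generating set of $I_A$.
\end{theorem}

\begin{proof}
Let $u\in L$ be primitive. Since $\rank L_u\leq\rank L=\codim X_A\leq 3$, Proposition \ref{prop:cramer} expresses $u$ as a convex combination of vectors $\pm z_K$. As $\deg$ is a norm, $\deg u\leq\max_K\deg z_K$, and the bound follows from Lemma \ref{lem:volume}. Every reduced Gr\"obner basis is contained in the Graver basis and generates $I_A$, which gives the last assertion.
\end{proof}

The proof uses the codimension only to bound $\rank L_u$. In any codimension, the same bound therefore holds for each primitive $u$ with $\rank L_u\leq 3$.

\begin{corollary}
If $X_A$ has codimension three and every point of $A$ is a vertex of $\conv(A)$, then every binomial in the Graver basis of $I_A$ has degree at most $\deg X_A-\codim X_A+1$.
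\end{corollary}

\begin{proof}
Here $\nu=n=d+4$.
\end{proof}

\begin{ex}
Let $e\geq 4$ and $A=\{0,1,2,3,e\}$, and index the variables by the elements of $A$. Then $X_A$ is a curve of degree $e$ in $\mathbb{P}^4$. The binomial $x_1^e-x_0^{e-1}x_e$ generates the ideal obtained from $I_A$ by eliminating $x_2$ and $x_3$, so it belongs to a reduced Gr\"obner basis. Thus the bound of Theorem \ref{thm:main} for Gr\"obner and Graver bases is attained in every degree $e\geq 4$.
\end{ex}

\begin{ex}
The following graph is of the kind studied in \cite{tt}, and it shows why Cramer vectors should not be divided by their contents. Take a triangle with vertices $1,2,3$, and attach a new triangle $T_i$ at each vertex $i$. This graph has $9$ vertices and $12$ edges, and the toric ideal of its incidence matrix has codimension three. Its circuits have degrees $3$, $4$ and $5$.

Let $s_i$ be the vector which is $-1$ on the two edges of $T_i$ through $i$, is $1$ on the third edge of $T_i$, and is $0$ elsewhere. Let $\epsilon_{ij}$ be the unit vector of the edge $ij$. Then
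$$
u=\epsilon_{12}+\epsilon_{13}+\epsilon_{23}+s_1+s_2+s_3
$$
is primitive of degree $6$. It is half the sum of the three circuits $c_{ij}=2\epsilon_{ij}+s_i+s_j$, which have degree $4$. Now let $K_{ij}$ consist of the edge $ij$ and the edges of $T_1$, $T_2$ and $T_3$. Computed in the lattice generated by the columns of the incidence matrix, the Cramer vector of $K_{ij}$ is $\pm 2c_{ij}$. The factor $2$ comes from the triangle which does not meet the support of $c_{ij}$. Hence
$$
u=\tfrac{1}{4}(2c_{12})+\tfrac{1}{4}(2c_{13})+\tfrac{1}{4}(2c_{23})
$$
lies in the convex hull of the vectors $\pm z_K$, as Proposition \ref{prop:cramer} requires.
\end{ex}

\section{Further applications}
\label{sect:apply}

Theorem \ref{thm:cone} bounds every convex function on a Hilbert basis, and the degree is only one such function. We record the consequences of two other choices.

\subsection{Hilbert bases and subdeterminants}

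Let $B$ be an integer matrix of full column rank, and let $\Delta(B)$ be the largest absolute value of a maximal minor of $B$. The conjecture of Henk, Kuhlmann and Weismantel \cite{hkw} predicts that $\|Bu\|_\infty\leq\Delta(B)$ for every element $u$ of the Hilbert basis of the cone $\{x : Bx\geq 0\}$. We obtain this inequality in dimension three.

\begin{proposition}
Let $B$ be an integer matrix of rank three with three columns. Then every element $u$ of the Hilbert basis of $\{x\in\R^3 : Bx\geq 0\}$ satisfies $\|Bu\|_\infty\leq\Delta(B)$.
\end{proposition}

\begin{proof}
Let $\B$ be the set of rows of $B$. For $b,b',b''\in\B$ we have
$$
|b(b'\times b'')|=|\det(b',b'',b)|\leq\Delta(B).
$$
So $|b|\leq\Delta(B)$ on $Z(\B)$, and $Z(\B)$ contains $u$ by Theorem \ref{thm:cone}.
\end{proof}

\subsection{Invariants of tori}

Let $T=(\mathbb{C}^\times)^m$ act diagonally on $\mathbb{C}^n$ with weights $\chi_1,\dots,\chi_n\in\Z^m$ which span $\R^m$, and let $\Vol$ now denote $m!$ times the Euclidean volume on $\R^m$. Wehlau \cite{weh} bounded the degrees of the generating invariants by $\Vol(\conv(\chi_1,\dots,\chi_n))$ times a factor which grows with $n-m$. This factor can be removed when the quotient has dimension at most three, and the polytope can be replaced by a simplex.

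\begin{theorem}
Suppose that $\mathbb{C}[x_1,\dots,x_n]^T$ has Krull dimension $1$, $2$ or $3$. Then it is generated by monomials of degree at most
$$
\max_{|K|=m+1}\Vol\big(\conv(\chi_i : i\in K)\big).
$$
\end{theorem}

\begin{proof}
Let $M$ be the matrix with columns $\chi_i$, and let $L$ be its kernel. The invariant ring is the algebra of the monoid $\Gamma=L\cap\Z_{\geq 0}^n$, and its dimension is the rank of the group generated by $\Gamma$. Let $u$ be a minimal generator of $\Gamma$. Then $u$ is primitive. If $w\in L_u$, then $w+ku\in\Gamma$ for large $k$, so $L_u$ lies in the group generated by $\Gamma$ and has rank at most three. By Proposition \ref{prop:cramer},
$$
\sum_{i=1}^n u_i\leq\max_K\Big|\sum_{i\in K}(z_K)_i\Big|.
$$
The sum on the right is the expansion along the first row of the determinant with columns $(1,\chi_i)$, $i\in K$. Its absolute value is $\Vol(\conv(\chi_i : i\in K))$.
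\end{proof}

\end{document}
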